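# Constraints on planetary-mass ultra-compact binaries from the isotropic gravitational-wave background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a closed-form lower bound on the gravitational-wave background from planetary-mass inspirals, valid for any mass distribution, and combine it with published LIGO–Virgo–KAGRA limits. For primordial black holes, the resulting constraint is almost independent of the secondary mass. For a $2.5\,M_\odot$ primary, the effective abundance obeys $\tilde f\le0.032$ for every secondary in $[10^{-6},10^{-3}]\,M_\odot$. In merger rate, this is 14–25 times stronger than the best value, $\tilde f\simeq0.2$, from the direct search for these systems. The gain remains above a factor of two with older data and a more conservative prior. Under the assumptions for which that search reaches $f(m)\sim0.1$ in one mass bin, we limit the sum over all three decades to $0.015$. For equal masses, which that search left unconstrained, we obtain $\tilde f<1$ down to $3.3\times10^{-4}\,M_\odot$.

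## I. Introduction

Stellar evolution is not expected to produce black holes far below a solar mass, so finding one would point to a primordial black hole (PBH). Matched-filter searches for gravitational waves (GWs) cover chirp masses $\mathcal M\gtrsim0.1\,M_\odot$ [1], and semi-coherent searches cover lighter systems [2–4]. The leading planetary-mass result is the LIGO–Virgo–KAGRA (LVK) search of O4a data over $\mathcal M\in[10^{-5},10^{-2}]\,M_\odot$ [3]. It limits an effective PBH abundance $\tilde f$ to about 0.2 in part of the asymmetric parameter space, and does not reach $\tilde f<1$ for equal masses. Miller [4] has since covered $\mathcal M\in[10^{-2},10^{-1}]\,M_\odot$, reaching $\tilde f<1$ for equal masses above $10^{-2}\,M_\odot$.

The same populations also produce a GW background, which is an established probe of PBHs [5]. Its prospects for light binaries of comparable masses were studied in Refs. [6]. Current analyses assume monochromatic or log-normal mass functions [7–9], and the most recent gives no planetary-mass constraint [9]. The idea closest to ours is due to Bagui and Clesse [10], who showed for particular broad mass functions that very asymmetric binaries boost the background.

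In this paper, we turn that observation into a limit on the quantities constrained in Refs. [3,4]. The new elements are an inequality that holds for any mass function, with relativistic and eccentricity corrections bounded, and the limits that follow from it. We analyze no strain data: our numbers come from published results and the formulas below.

## II. The signal

Consider non-spinning compact objects with masses $m_2\le m_1$, and define $M=m_1+m_2$, $\eta=m_1m_2/M^2$ and $\mathcal M^{5/3}=\eta M^{5/3}$. The energy radiated at source-frame frequency $f_s$ satisfies

$$
\frac{dE}{d\ln f_s}\ \ge\ \frac{\epsilon}{3}\,\eta Mc^2\,x\,K(x),\qquad x=\left(\frac{\pi GMf_s}{c^3}\right)^{2/3}. \tag{1}
$$

The Newtonian circular spectrum has $\epsilon=K=1$. The function

$$
K(x)=\max\left(0,\,1-3x-18x^2\right) \tag{2}
$$

bounds the relativistic corrections and discards emission beyond $x=1/6$ (Appendix A). The factor $\epsilon=0.98$ allows for eccentricities $e\le0.04$ (Appendix C1).

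Let $dR(t)$ be the comoving merger rate density in an element of the $(m_1,m_2)$ plane at cosmic time $t$. The present-day background is [11]

$$
\Omega_{\rm GW}(f)=\frac{1}{\rho_cc^2}\int_0^{t_0}dt\,a(t)\int dR(t)\,\left.\frac{dE}{d\ln f_s}\right|_{f_s=f/a(t)}, \tag{3}
$$

where $a$ is the scale factor and $\rho_c=3H_0^2/8\pi G$. We use a flat cosmology with $H_0=67.9\ {\rm km\,s^{-1}Mpc^{-1}}$ and $\Omega_m=0.3065$, so that $H_0t_0=0.958$.

Equation (3) equates the merger rate with the rate at which binaries cross $f_s$. The delay between these two events is

$$
t_{\rm coal}\simeq32\ {\rm yr}\left(\frac{20\ {\rm Hz}}{f_s}\right)^{8/3}\left(\frac{10^{-4}M_\odot}{\mathcal M}\right)^{5/3}. \tag{4}
$$

For $f\ge20$ Hz and $\mathcal M\ge10^{-5}M_\odot$, this is less than $10^{-6}\,t$, and we neglect it.

## III. The analysis

### A. Data

For a spectrum proportional to $f^{2/3}$, the O1–O4a data give $\Omega_{\rm GW}(25\,{\rm Hz})\le2.0\times10^{-9}$ at 95% credibility [12]. We write the limit as

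$$
\Omega_{\rm UL}=2.0\times10^{-9}\,\lambda \tag{5}
$$

and quote results for $\lambda=1$ unless stated otherwise.

That value uses a log-uniform prior, which gives tighter limits than a uniform one, whereas Refs. [3,4] quote 90% Poisson limits. As a conservative check, we also use the uniform-prior 95% limit from O1–O3 alone, $1.2\times10^{-8}$ [13], which corresponds to $\lambda=6$. We have not used the later update [14], whose limit can be inserted through $\lambda$.

### B. Method

These limits derive from a cross-correlation estimator that is linear in the GW power [15]. For any isotropic spectrum, its mean is

$$
\mu=\int df\,w(f)\,\Omega_{\rm GW}(f)\left(\frac{f}{25\ {\rm Hz}}\right)^{-2/3}, \tag{6}
$$

where the weight $w\ge0$ has unit integral and vanishes below 20 Hz. The variance is set by detector noise. Equation (5) is therefore a limit on $\mu$, even if the spectrum is not an exact power law.

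We take at least 95% of the weight to lie below 100 Hz. This leaves a margin: for O1–O3, 99% lies below 90.6 Hz [13], and the gain from O4a is largest at low frequencies [12]. We subtract nothing for stellar binaries or the Galactic halo, and assume only that they do not lower $\mu$.

### C. Parameter space

We allow any mass distribution with $\mathcal M\ge10^{-5}M_\odot$. The binaries must be driven by GW emission and have $e\le0.04$ in band. Their merger history must satisfy

$$
dR(t)\ \ge\ (t/t_0)^{-\nu}\,dR_0\qquad\text{for }t\ge4\times10^5\ {\rm yr}, \tag{7}
$$

for some $\nu\in[0,34/37]$, where $R_0$ is today's rate density.

The choice $\nu=0$ covers any population whose rate was no lower in the past. Early-universe PBH binaries have $\nu=34/37$ [16]. Their gradual disruption preserves Eq. (7), because it lowers the present rate more than the past rate. They also meet the eccentricity condition automatically for $\mathcal M\ge10^{-4}M_\odot$ (Appendix C1).

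### D. Results

Appendix B shows that Eqs. (1)–(7) imply

$$
\boxed{\ \int dR_0\left(\frac{\mathcal M}{M_\odot}\right)^{5/3}Q(M)\ \le\ 1.19\times10^{4}\,\lambda\left(\frac{11}{9}-\nu\right){\rm Gpc^{-3}\,yr^{-1}}.\ } \tag{8}
$$

Here

$$
Q=1-y^{\beta}-\frac{101}{94}\left(y^\beta-y\right)-\frac{101}{390}\left(y^\beta-y^2\right),\qquad\beta=\frac{101}{148}, \tag{9}
$$

with $y=\max[0.01,\ 0.089\,(M/M_\odot)^{2/3}]$, and $Q=0$ for $y\ge1$. The factor $Q$ mainly accounts for distant binaries that merge before reaching the observed band. It equals 0.910 for $M\le0.037\,M_\odot$ and 0.504 for $M=2.5\,M_\odot$.

Every contribution to Eq. (8) is non-negative. It therefore constrains all mass bins simultaneously, with no trials factor.

## IV. Upper limits

### A. Computing limits on the merger rate density

For a single mass bin and $\nu=34/37$, Eq. (8) becomes

$$
R_0\le\frac{3.6\times10^{8}\,\lambda}{Q(M)}\left(\frac{\mathcal M}{10^{-3}M_\odot}\right)^{-5/3}{\rm Gpc^{-3}\,yr^{-1}}. \tag{10}
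$$

The limit for $\nu=0$ is about four times larger. If the binaries trace dark matter (DM), with the local overdensity $3.3\times10^5$ used in Ref. [3], the rate density near the Sun obeys

$$
\mathcal R\le\frac{1.2\times10^{-4}\,\lambda}{Q(M)}\left(\frac{\mathcal M}{10^{-3}M_\odot}\right)^{-5/3}{\rm kpc^{-3}\,yr^{-1}}. \tag{11}
$$

A related limit needs no merger history. Suppose a fraction $f_{\rm in}$ of the DM, in objects with $m_2\ll m_1$, has spiraled into $2.5\,M_\odot$ primaries since redshift 4. Over this period $a^{1/3}K\ge0.40$ for $f\le100$ Hz, and $x=9.78\times10^{-3}$ at $f_s=25$ Hz. With $\Omega_{\rm DM}=0.26$, Eqs. (1), (3) and (6) give $\mu\ge3.1\times10^{-4}f_{\rm in}$. Hence $f_{\rm in}\le6.5\times10^{-6}\lambda$, independently of $m_2$.

### B. Model-dependent constraints on PBHs

References [3,4] use the early-universe two-body rate [16],

$$
R_0=1.6\times10^{6}\ {\rm Gpc^{-3}yr^{-1}}\ \tilde f^{53/37}\left(\frac{M}{M_\odot}\right)^{-32/37}\eta^{-34/37}, \tag{12}
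$$

with $\tilde f^{53/37}=f_{\rm PBH}^{53/37}f_{\rm sup}\,\phi_1\phi_2$. Here $f_{\rm PBH}$ is the PBH fraction of DM and $f_{\rm sup}$ is today's suppression factor. The quantity $\phi_i=f(\ln m_i)\Delta\ln m_i$ is the fraction of PBH mass in bin $i$. Substituting into Eq. (8) gives

$$
\sum_{\text{pairs of bins}}\tilde f^{53/37}\,\eta^{3/37}\left(\frac{M}{M_\odot}\right)^{89/111}Q(M)\ \le\ 2.25\times10^{-3}\,\lambda. \tag{13}
$$

The small exponent $3/37$ explains the strength of this constraint. A lighter secondary radiates less energy, in proportion to $\eta$, but such mergers are more frequent, in proportion to $\eta^{-34/37}$. Lowering $m_2$ by a decade weakens the limit on $\tilde f$ by only 14%.

**Table I. Upper limits on $\tilde f$ for asymmetric binaries.** Masses are in $M_\odot$. The limits scale as $\lambda^{37/53}$, a factor of 3.5 for $\lambda=6$.

| $m_1$ | $Q$ | $m_2=10^{-6}$ | $10^{-5}$ | $10^{-4}$ | $10^{-3}$ |
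|---|---|---|---|---|---|
| 0.1 | 0.864 | 0.11 | 0.096 | 0.085 | 0.074 |
| 1 | 0.650 | 0.042 | 0.037 | 0.033 | 0.029 |
| 2.5 | 0.504 | 0.032 | 0.028 | 0.025 | 0.022 |
| 10 | 0.212 | 0.029 | 0.026 | 0.023 | 0.020 |

For the benchmark $m_1=2.5\,M_\odot$ of Refs. [3,4], the limit reads

$$
\tilde f^{53/37}\le7.1\times10^{-3}\,\lambda\left(\frac{m_2}{10^{-6}M_\odot}\right)^{-3/37}. \tag{14}
$$

For equal masses $m\le0.018\,M_\odot$, it reads

$$
\tilde f\le\left(\frac{m_*}{m}\right)^{89/159},\qquad m_*=3.3\times10^{-4}\,\lambda^{111/89}\,M_\odot. \tag{15}
$$

Thus $\tilde f\le0.54$ at $10^{-3}M_\odot$ and $\tilde f\le0.15$ at $10^{-2}M_\odot$. For $\lambda=6$, we have $m_*=3.1\times10^{-3}M_\odot$, which is still below the range of Ref. [4].

### C. Comparing with searches for individual binaries

We compare with the values stated in the text of Refs. [3,4].

*Asymmetric systems.* Every entry in Table I is below the best value of Ref. [3], $\tilde f\simeq0.2$. The merger rate is proportional to $\tilde f^{53/37}$, which is 0.10 at that value. Equation (14) is 14–25 times lower across $m_2\in[10^{-6},10^{-3}]\,M_\odot$. For $\lambda=6$, it is 2.3–4.1 times lower.

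*Equal-mass systems.* Reference [3] excludes $\tilde f=1$ at no mass, so Eq. (15) is stronger for $m>m_*$. Below $m_*$, that search reaches no farther than about 10 kpc, within which the mean DM density is close to the local one. Its rate limit then weakens as $\mathcal M^{-3.66}$ [3], while ours weakens as $\mathcal M^{-5/3}$. For $\lambda=1$, ours is therefore stronger there too, by a factor of at least a few hundred at $\mathcal M=10^{-5}M_\odot$.

*Heavier systems.* A null search of a region containing DM mass $M_{\rm DM}$, lasting a time $T\gg t_{\rm coal}$, can at best give

$$
R_{0}^{90\%}=\frac{2.303\,\bar\rho_{\rm DM}}{M_{\rm DM}T}=7.6\times10^{7}\left(\frac{10^{12}M_\odot}{M_{\rm DM}}\right)\left(\frac{1\ {\rm yr}}{T}\right){\rm Gpc^{-3}yr^{-1}}, \tag{16}
$$

where $\bar\rho_{\rm DM}=3.3\times10^{19}M_\odot\,{\rm Gpc^{-3}}$. Reference [4] has $T\le0.66$ yr. Its efficiency vanishes beyond 1.22 Mpc at $\mathcal M=10^{-2}M_\odot$ and beyond 5.88 Mpc at $10^{-1}M_\odot$. In Table II we grant it perfect efficiency within these distances. We allow $5\times10^{12}M_\odot$ for the Milky Way and M31, in addition to the mean density.

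**Table II. Limits on $R_0$, in ${\rm Gpc^{-3}yr^{-1}}$, at the ends of the range of Ref. [4].**

| $\mathcal M/M_\odot$ | Best case, Eq. (16) | Eq. (10), equal masses | Eq. (10), $m_1=2.5\,M_\odot$ |
|---|---|---|---|
| $10^{-2}$ | $2.2\times10^7$ | $8.5\times10^6$ | $1.5\times10^7$ |
| $10^{-1}$ | $3.5\times10^6$ | $2.1\times10^5$ | $3.3\times10^5$ |

Our limits are stronger at both ends for $\lambda=1$. For $\lambda=6$, this comparison establishes an improvement only at the upper end.

### D. Constraining the mass function from $\tilde f$

For a mass function peaked at $m_1=2.5\,M_\odot$, summing Eq. (13) over the secondaries gives

$$
f_{\rm PBH}^{53/37}\,\phi_1\int_{10^{-6}M_\odot}^{10^{-3}M_\odot}f_{\rm sup}\,f(\ln m_2)\left(\frac{m_2}{10^{-6}M_\odot}\right)^{3/37}\frac{dm_2}{m_2}\le7.1\times10^{-3}\lambda. \tag{17}
$$

Reference [3] obtains $f(\ln m_2)\lesssim0.1$ at its most sensitive mass by taking $f_{\rm PBH}=1$, $f_{\rm sup}=0.5$ and a dominant peak at $m_1$. We make the same choices, placing all remaining mass in the peak, and find

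$$
\int_{10^{-6}M_\odot}^{10^{-3}M_\odot}f(\ln m_2)\,\frac{dm_2}{m_2}\le0.015. \tag{18}
$$

For $\lambda=6$, the bound on this integral is 0.094.

For equal masses, the value $f_{\rm sup}=0.2$ proposed in Ref. [3] turns Eq. (15) into $f_{\rm PBH}<1$ for $m\ge2.5\times10^{-3}M_\odot$. This does not conflict with Ref. [9], which includes strong late-time suppression and requires a background signal-to-noise ratio of 8.

These abundance limits are conditional on the assumed $f_{\rm sup}$, as discussed in Appendix C3. The limits on $R_0$ and $\tilde f$ do not depend on its value.

## V. Conclusions

The isotropic background constrains cosmological populations of planetary-mass binaries more tightly than the O4a search for individual systems does. Within the same PBH model, it lowers the best asymmetric limit on $\tilde f$ from about 0.2 to 0.02–0.03, across three decades of secondary mass. It also extends equal-mass limits with $\tilde f<1$ from $10^{-2}M_\odot$ down to $3.3\times10^{-4}M_\odot$.

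Unlike the local rate limits of Refs. [3,4], ours require the population to exist at cosmological distances. They do not cover sources peculiar to our Galaxy, or binaries that are highly eccentric in band. We also claim no improvement over microlensing. Direct searches remain necessary for a discovery, because an $f^{2/3}$ background does not reveal the masses that produce it.

## Appendix A: Bounding the energy spectrum

In an adiabatic circular inspiral, the orbit loses energy

$$
-\frac{dE_{\rm orb}}{d\ln f_s}=\frac13\,\eta Mc^2\,x\,D(x), \tag{A1}
$$

where $f_s$ is twice the orbital frequency. We count only radiation in the second orbital harmonic, since the others can only add to the spectrum.

At leading post-Newtonian (PN) order, the other harmonics carry a fraction $\frac{155}{112}(1-4\eta)x$ of the flux [17]. This is largest for a test mass. In that limit, black-hole perturbation theory shows that the fraction stays slightly below its leading-order value, reaching about 0.22 at $x=1/6$, with negligible horizon absorption [18]. We therefore bound it by $1.4x$. It remains to show that $(1-1.4x)D\ge K$ for $0\le x\le1/6$.

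For a test mass, $E_{\rm orb}=m_2c^2(1-2x)(1-3x)^{-1/2}$, which gives $D=(1-6x)(1-3x)^{-3/2}$. All terms of the binomial series are positive, so

$$
\frac{1-1.4x}{(1-3x)^{3/2}}\ge(1-1.4x)\left(1+\frac92x+\frac{135}{8}x^2\right)\ge1+3x. \tag{A2}
$$

Multiplying by $1-6x$ gives $K$.

For finite $\eta$, the 3PN binding energy [17] gives $D=1-d_1x-d_2x^2-d_3x^3$, with $d_1=3/2+\eta/6\le1.55$, $d_2\le81/8$ and $d_3\le675/16$. To this order,

$$
(1-1.4x)D\ge1-2.95x-\left(\frac{81}{8}+\frac{675}{96}\right)x^2\ge1-3x-18x^2. \tag{A3}
$$

## Appendix B: Obtaining the rate density inequality

Let $u=t/t_0$, and let $x_f$ be the value of $x$ at $f_s=f$. Inserting Eqs. (1) and (7) into Eq. (3) gives

$$
\Omega_{\rm GW}(f)\ge\epsilon A\left(\frac{f}{25\ {\rm Hz}}\right)^{2/3}\int dR_0\left(\frac{\mathcal M}{M_\odot}\right)^{5/3}I(f,M), \tag{B1}
$$

where

$$
A=\frac{8\pi^{5/3}}{9}\left(\frac{GM_\odot}{c^3}\right)^{5/3}(25\ {\rm Hz})^{2/3}\left(\frac{c}{H_0}\right)^3=1.99\times10^{-13}\ {\rm Gpc^3\,yr} \tag{B2}
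$$

and

$$
I=H_0t_0\int du\ u^{-\nu}\,a^{1/3}\,K\!\left(x_fa^{-2/3}\right). \tag{B3}
$$

The integral runs over the times covered by Eq. (7).

We first remove the dependence on the expansion history. The Friedmann equation implies $H\ge H_0\Omega_m^{1/2}a^{-3/2}$. Integrating $dt=da/(aH)$ then yields

$$
a\ge b\,u^{2/3},\qquad b=\left(\tfrac32\,\Omega_m^{1/2}H_0t_0\right)^{2/3}=0.8586. \tag{B4}
$$

Because $K$ is non-increasing, the integrand of Eq. (B3) is non-decreasing in $a$. Replacing $a$ by $bu^{2/3}$ can only lower $I$.

Next, write $K(x)=k(6x)$, with $k(Y)=\max(0,1-Y/2-Y^2/2)$. For $f\le100$ Hz,

$$
6x_fb^{-2/3}\le0.089\,(M/M_\odot)^{2/3}\le y. \tag{B5}
$$

With $s=11/9-\nu$ and $v=u^s$, it follows that

$$
I\ge H_0t_0\,b^{1/3}\int_0^1du\,u^{s-1}\,k\!\left(yu^{-4/9}\right)\ge\frac{0.910}{s}\int_0^1dv\,k\!\left(yv^{-4/(9s)}\right). \tag{B6}
$$

The integrand vanishes for $u<y^{9/4}$. The floor $y\ge0.01$ thus ensures that only times $t>4\times10^5$ yr contribute.

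The last integral increases with $s$, so we may evaluate it at the smallest allowed value, $s=101/333$. There $4/(9s)=1/\beta$, and the integral is

$$
\int_{y^\beta}^1dv\left(1-\frac y2\,v^{-148/101}-\frac{y^2}{2}\,v^{-296/101}\right)=Q. \tag{B7}
$$

Hence $I\ge0.910\,Q/s$ at every frequency below 100 Hz. Dropping higher frequencies from Eq. (6), we obtain

$$
\mu\ge0.95\times0.98\times0.910\,\frac{A}{s}\int dR_0\left(\frac{\mathcal M}{M_\odot}\right)^{5/3}Q(M). \tag{B8}
$$

Requiring $\mu\le\Omega_{\rm UL}$ gives Eq. (8).

## Appendix C: Evaluating robustness of the limits

### 1. Eccentricity

We treat eccentricity at quadrupole order. The orbital energy at a given orbital frequency is then independent of $e$. The second harmonic carries a fraction $g_2/g$ of the power, where [19]

$$
g=\frac{1+\frac{73}{24}e^2+\frac{37}{96}e^4}{(1-e^2)^{7/2}},\qquad g_2=\frac12\left[U^2+(1-e^2)V^2+\frac{J_2^2}{3}\right]. \tag{C1}
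$$

Here $U=J_0-2eJ_1+J_2+2eJ_3-J_4$ and $V=J_0-2J_2+J_4$, and all Bessel functions have argument $2e$.

For $e^2\le1/5$, their alternating series give

$$
J_0\ge1-e^2,\qquad e-\frac{e^3}{2}\le J_1\le e,\qquad J_2\le\frac{e^2}{2},\qquad0\le J_4\le2eJ_3. \tag{C2}
$$

Using $J_0+J_2=J_1/e$, we find $U\ge1-5e^2/2$ and $V\ge1-2e^2$, so $g_2\ge1-5e^2$. Since also $1/g\ge1-7e^2$,

$$
g_2/g\ge1-12e^2. \tag{C3}
$$

This exceeds 0.98 for $e\le0.04$, as used in Eq. (1).

We now show that an old binary meets this condition whatever its initial eccentricity $e_i$. Let $r$ be the semi-major axis, $r_i$ its initial value and $\tau$ the total lifetime. Peters' solution is [20]

$$
r(1-e^2)=c_0\,e^{12/19}\left(1+\tfrac{121}{304}e^2\right)^{870/2299}, \tag{C4}
$$

$$
\tau=\frac{12\,c_0^4}{19B}\int_0^{e_i}de\,\frac{e^{29/19}\left(1+\frac{121}{304}e^2\right)^{1181/2299}}{(1-e^2)^{3/2}}, \tag{C5}
$$

where $c_0$ is a constant and $B=64G^3m_1m_2M/5c^5$.

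The numerator of the integrand is at most $1.188\,e$, so the integral is at most $1.188\,e_i^2(1-e_i^2)^{-1/2}$. By Eq. (C4), this is at most $1.188\,(r_i/c_0)^{1/2}$. Therefore $\tau\le0.751\,c_0^{7/2}r_i^{1/2}/B$.

Equation (C4) also gives $e\le(r/c_0)^{19/12}$. Eliminating $c_0$ and using $t_{\rm coal}=r^4/4B$, we obtain

$$
e\le X^{19/42},\qquad X=3.01\,\frac{t_{\rm coal}}{\tau}\left(\frac{r_i}{r}\right)^{1/2}. \tag{C6}
$$

An early-universe binary merging at time $t$ has $\tau\simeq t$. It decouples from the expansion before matter–radiation equality, so we take $r_i\le0.1\,{\rm pc}\,(M/M_\odot)^{1/3}$. This is about twice the radius that encloses a matter mass $M$ at equality.

At fixed observed frequency, $X\propto a^{7/3}/u$. Since $a^2H$ is non-decreasing, $a\le u^{1/2}$. Thus $X$ is largest today and at 20 Hz, where $r=323\,{\rm km}\,(M/M_\odot)^{1/3}$. This gives $X\le6.9\times10^{-4}(\mathcal M/10^{-4}M_\odot)^{-5/3}$ and

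$$
e\le0.038\left(\frac{\mathcal M}{10^{-4}M_\odot}\right)^{-95/126}. \tag{C7}
$$

The condition $e\le0.04$ therefore holds throughout both tables, and in Eq. (15) for $m\ge m_*$. At $\mathcal M=10^{-5}M_\odot$, Eqs. (C3) and (C7) weaken the rate limits by at most a factor of 2.3.

### 2. Finite number of sources

Equation (3) is an ensemble mean, so we estimate the scatter about it. A source at distance $d$ contributes in proportion to $d^{-2}$. For Poisson-distributed sources between $d_{\min}$ and $L\sim c/H_0$, observed for a time $T$, the fractional variance is of order $(4\pi R_0T\,d_{\min}L^2)^{-1}$.

With $R_0\ge10^5\ {\rm Gpc^{-3}yr^{-1}}$, $T\sim1$ yr and $d_{\min}=10$ Mpc, the scatter is below 1%. The omitted nearby volume supplies less than 1% of the mean.

### 3. Conditions on the suppression factor

We use $f_{\rm sup}=0.5$ in Eq. (18) to allow a direct comparison with Ref. [3], which motivates that value by requiring a mean PBH mass $\langle m\rangle\simeq m_1$. However, the relevant mean is number-weighted:

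$$
\frac{1}{\langle m\rangle}=\int\frac{f(\ln m)}{m}\,d\ln m\ \ge\ \frac{\phi_2}{m_2}. \tag{C8}
$$

Taken literally, that requirement forces $\phi_2\lesssim m_2/m_1$, which is far below both their limit and ours. Using $f_{\rm sup}=0.5$ at larger $\phi_2$ amounts to assuming that the many light neighbors of a heavy PBH do not suppress its mergers. We have not established this. In addition, $f_{\rm PBH}=1$ at a few solar masses conflicts with other observations [3,9].

Equation (18) should therefore be read as a benchmark. Any other suppression model consistent with Eq. (7) can be tested directly with Eq. (8) or Eq. (17).
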